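# Unit roots of any multiplicity in moving averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the limit distribution of the global Gaussian maximum likelihood estimator in an ARMA($p,q$) model whose moving average polynomial has any number of unit roots, real or complex, of any multiplicities. The noise need only be i.i.d. with finite variance, and local alternatives are allowed. Every unit root is estimated at rate $n$, and the estimators of the other parameters are asymptotically normal. The number of estimated roots lying exactly on the unit circle converges in distribution, and the limiting pile-up probability is always strictly between 0 and 1. For the MA(2) model this proves a conjecture of Davis and Song, settles the complex case that they left open, and disproves their suggestion that a double unit root produces pile-up with probability tending to one.

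*AMS subject classification:* 62M10. *Key words:* unit roots, moving average, maximum likelihood, pile-up.

## 1. Introduction

Our subject is Gaussian likelihood estimation when a moving average polynomial vanishes on the unit circle. The simplest example is
$$X_t=Z_t-aZ_{t-1},\tag{1.1}$$
where $\{Z_t\}$ is i.i.d. with mean zero and variance $\sigma^2\in(0,\infty)$. For $|a|<1$, the maximum likelihood estimator (MLE) is asymptotically normal with variance $(1-a^2)/n$; see Brockwell and Davis [5]. For $a=1$, it equals 1 with a probability that does not tend to zero. This is the pile-up effect studied by Cryer and Ledolter [7] and Anderson and Takemura [2]. Davis and Dunsmuir [10] found the limit law of $n(\hat a-1)$ by diagonalizing the covariance matrix. Davis, Chen and Dunsmuir developed likelihood ratio tests [8] and a seasonal version of the theory [9].

Less is known about the general model
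$$\phi_0(\mathrm B)X_t=\theta_0(\mathrm B)Z_t,\qquad \theta_0(z)=\alpha_0(z)\prod_{\zeta\in\mathcal U}(1-\zeta z)^{m_\zeta}.\tag{1.2}$$
Here $\mathcal U$ is a nonempty finite subset of the unit circle, and $\phi_0\alpha_0$ has no zeros in $|z|\le1$. Pötscher [19] studied consistency in noninvertible models. Pham-Dinh [18] and McCabe and Leybourne [17] considered ARMA models with one unit root, and Larsson [16] proposed a likelihood ratio type test of invertibility. Recently, Améndola and Riffo [1] studied the noninvertible critical points of low order models at a fixed sample size.

The closest work is that of Davis and Song [11]. For an MA(2) with one simple real unit root, they proved that the local likelihood converges and that *some sequence of local maximizers* converges in distribution. They conjectured the same for the global maximizer. They left the estimator and its pile-up probability open for complex unit roots. For a double root they suggested, from a heuristic and simulations, that the pile-up probability tends to one. Higher orders were treated in outline.

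We treat (1.2) under the usual identifiability condition alone. Write the $m_\zeta$ roots of the global MLE nearest to $\zeta$ as $\zeta\exp(\hat\beta_{\zeta k}/n)$. Theorem 4.1 states that, jointly,
$$\sqrt n\,(\hat\phi-\phi_0,\hat\alpha-\alpha_0)\xrightarrow{d}\mathrm N(0,\mathcal I^{-1}),\qquad \prod_{k=1}^{m_\zeta}(s-\hat\beta_{\zeta k})\xrightarrow{d}\hat P_\zeta(s).\tag{1.3}$$
The polynomial $\hat P_\zeta$ is the almost surely unique minimizer of an explicit Brownian functional. Apart from complex conjugation, the limits are independent. This is a moving average counterpart of the theorem of Chan and Wei [6] for unstable autoregressions. Theorem 5.1 shows that the pile-up probability converges to a number in $(0,1)$.

Section 2 derives the local limit of the likelihood, and Section 3 shows that the global maximizer lies in the local region. Section 4 studies the limit process and proves (1.3). Pile-up is the topic of Section 5. Section 6 returns to the MA(2) model, and Section 7 treats the likelihood ratio test.

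## 2. The likelihood near the true parameter

### 2.1. Parameterization

Let $\Theta$ be the set of pairs $\vartheta=(\phi,\theta)$ of real polynomials with constant term 1 and degrees at most $p$ and $q$, such that $\phi\ne0$ on $|z|\le1$ and $\theta\neq0$ on $|z|<1$. We call the numbers $a_k$ in $\theta(z)=\prod_{k=1}^q(1-a_kz)$ the *roots* of $\theta$, and similarly for $\phi$. Throughout we assume:

**(A)** $\phi_0$ and $\theta_0$ have no common zero, and $\deg\phi_0=p$ or $\deg\theta_0=q$.

This is automatic when $p=0$. It implies that the linear map $(\dot\phi,\dot\theta)\mapsto\dot\phi\theta_0-\phi_0\dot\theta$ is injective on perturbations of the coefficients.

Let $T_n(\vartheta)$ be the covariance matrix of $n$ observations with unit noise variance. With the variance profiled out, the MLE minimizes
$$\ell_n(\vartheta)=n\log Q_n(\vartheta)+\log\det T_n(\vartheta),\qquad Q_n(\vartheta)=X'T_n(\vartheta)^{-1}X,$$
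over $\Theta$. We may take $\sigma=1$. The letters $c,C$ denote positive constants that may change from line to line.

Put $\mathcal U_+=\{\zeta\in\mathcal U:\Im\zeta\ge0\}$ and $q_0=q-\sum_{\mathcal U}m_\zeta$. Set $d_\zeta=1$ in the *real case* $\zeta=\pm1$, and $d_\zeta=2$ in the remaining *complex case*. Let $\mathcal H_\zeta$ be the set of polynomials
$$P(s)=\prod_{k=1}^{m_\zeta}(s-\beta_k),\qquad\Re\beta_k\le0,$$
with real coefficients in the real case. We call the $\beta_k$ the roots of $P$, and write $|P|=\max|\beta_k|$ and $P_0(s)=s^{m_\zeta}$.

The local parameter is $x=(u,(P_\zeta)_{\zeta\in\mathcal U_+})$, with $u=(\dot\phi,\dot\alpha)\in\mathbb R^{p+q_0}$ and $P_\zeta\in\mathcal H_\zeta$. Let $P_{\bar\zeta}$ have the conjugate roots, and define $\vartheta_n(x)=(\phi,\theta)$ by
$$(\phi,\alpha)=(\phi_0,\alpha_0)+\frac u{\sqrt n},\qquad\theta=\alpha\prod_{\zeta\in\mathcal U}\theta_\zeta,\qquad\theta_\zeta(z)=\prod_k(1-\zeta e^{\beta_{\zeta k}/n}z).\tag{2.1}$$
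The data come from the stationary model with parameter $\vartheta^\circ=(\phi_0,\theta^\circ)=\vartheta_n(0,(P^\circ_\zeta))$. Taking every $P_\zeta^\circ=P_0$ gives (1.2). Other fixed choices give local alternatives.

### 2.2. The limit process

Write $\|\cdot\|_2$ for the $\ell^2$ norm of the coefficients of a power series. Define $\mathcal I$ by
$$u'\mathcal Iu=\|\dot g_u\|_2^2,\qquad\dot g_u=\dot\phi/\phi_0-\dot\alpha/\alpha_0.$$
This is the information matrix of the invertible model $(\phi_0,\alpha_0)$, and it is nonsingular by (A). Let $\mathcal N\sim\mathrm N(0,\mathcal I)$. Let $W_\zeta$, $\zeta\in\mathcal U_+$, be standard Brownian motions, real or complex according to the case, with $\mathbf E|W_\zeta(1)|^2=1$. All of these are independent.

Fix $\zeta$ and drop it from the notation. Let $h$ and $v_0,\dots,v_{m-1}$ have Laplace transforms $P^\circ/P-1$ and $s^j/P(s)$. The $v_j$ span the space $V_P$ of solutions of $P(d/dt)v=0$, and $h\in V_P$. Put
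$$U_P(t)=\int_0^th(t-t')\,dW(t'),\qquad M_{jk}(P)=\int_0^1\bar v_jv_k\,dt,\qquad b_j=\int_0^1\bar v_j\,(dW+U_P\,dt),$$
and
$$G(P)=2\Re\int_0^1\bar U_P\,dW+\int_0^1|U_P|^2dt-b^*M(P)^{-1}b,\qquad\Lambda(P)=G(P)+\log\det M(P).\tag{2.2}$$
Integration by parts shows that $G$ is jointly continuous in $P$, the path $W\in C[0,1]$ and its area $\Im\int_0^1\bar W\,dW$.

### 2.3. Convergence of the likelihood

As in Breidt et al. [4] and in [11], we introduce the initial values and then eliminate them. Put $N=n+q$ and label the observations $X_q,\dots,X_{N-1}$. Identify vectors in $\mathbb C^N$ with power series modulo $z^N$. The Euclidean norm is $\|\cdot\|$, and inner products are conjugate linear in the first argument. Let $Z=(Z_0,\dots,Z_{N-1})$.

If $Y$ is a stretch of the stationary autoregression with polynomial $\phi$, then $\phi Y$ has covariance matrix $\operatorname{diag}(C_\phi,I)$. Here $C_\phi$ is $p\times p$, positive definite and continuous in $\phi$. Let $\|y\|_\phi^2=y^*\operatorname{diag}(C_\phi^{-1},I)y$. For the true autoregression, $\tilde Z:=\phi_0Y=Z+\Delta$, where $\Delta$ is a random polynomial of degree less than $p$ that does not depend on $n$.

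Under $\vartheta$, the data are the last $n$ coordinates of $\theta Y$. The formulas for partitioned matrices therefore give
$$Q_n(\vartheta)=\min_{\deg b<q}\|g\tilde Z+b\phi/\theta\|_\phi^2,\qquad g=\frac{\phi\,\theta^\circ}{\phi_0\,\theta},\tag{2.3}$$
$$\det T_n(\vartheta)=\det C_\phi\cdot\det\big(\langle z^j\phi/\theta,z^k\phi/\theta\rangle_\phi\big)_{0\le j,k<q}.\tag{2.4}$$

Let $\vartheta=\vartheta_n(x)$ with $x$ in a compact set. All estimates in this subsection are uniform on that set. The coefficients of a rational power series $f$ are
$$f_t=\frac1{2\pi i}\oint f(1/w)w^{t-1}dw,\tag{2.5}$$
where the contour encloses all poles of the integrand. We use a circle $\Gamma_0=\{|w|=r_0\}$, $r_0<1$, enclosing the roots of $\phi_0\alpha_0$, together with the curves $w=\zeta e^{s/n}$, $|s|=R$, for a large fixed $R$. For $U=(g-1)Z$ this gives
$$\begin{aligned}\sqrt n\,U_t={}&\sum_{\zeta\in\mathcal U}\frac{1}{2\pi i}\oint_{|s|=R}\Big\{\frac{P^\circ_\zeta(s)}{P_\zeta(s)}-1+o(1)\Big\}\zeta^tS_{\zeta,t}(s)\,ds\\&+\frac1{2\pi i}\oint_{\Gamma_0}\{\dot g_u(1/w)+o(1)\}S_{0,t}(w)\,dw,\end{aligned}\tag{2.6}$$
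where
$$S_{\zeta,t}(s)=n^{-1/2}\sum_{0\le j<t}e^{s(t-j)/n}\zeta^{-j}Z_j,\qquad S_{0,t}(w)=\sum_{0\le j<t}w^{t-1-j}Z_j.$$
The $o(1)$ terms are deterministic and free of $t$, and $x$ enters only through the braces. It is thus enough to study $n^{-1/2}\langle y,Z\rangle$ and $n^{-1}\langle y,y'\rangle$ for $y,y'$ among the sequences $\zeta^tS_{\zeta,t}(s)$, $\zeta^te^{st/n}$ and $S_{0,t}(w)$.

The martingale differences $\zeta^{-t}Z_t$ and $S_{0,t}(w)Z_t$ have uniformly integrable squares. Indeed, $|S_{0,t}|$ is dominated by a stationary square integrable sequence whose $t$th term is independent of $Z_t$. Over any fixed fraction of the sample, the averages of $(\zeta\bar\zeta')^t$ for $\zeta\ne\zeta'$ and of $\zeta^tS_{0,t}(w)$ tend to zero. Those of $\overline{S_{0,t}(w)}S_{0,t}(w')$ tend to $(1-\bar ww')^{-1}$. By the martingale functional central limit theorem [12], the normalized partial sums of the two kinds of differences converge jointly to the $W_\zeta$ and an independent Gaussian process.

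Summation by parts gives $S_{\zeta,[nt]}(s)\xrightarrow d\int_0^te^{s(t-t')}dW_\zeta(t')$ as a process. The integrators are martingales with bounded variances, so the stochastic integrals converge jointly with it [15, Theorem 2.2]. The products $n^{-1}\langle y,y'\rangle$ belonging to different contours tend to zero: approximate $S_{\zeta,[nt]}$ and $e^{st}$ uniformly by step functions and use the averages above.

All these statistics are holomorphic or antiholomorphic in each variable, with locally bounded first moments. By Cauchy's estimate, their convergence holds in the uniform topology on the contours. Hence
$$2\langle Z,U\rangle+\|U\|^2\xrightarrow d u'\mathcal Iu-2u'\mathcal N+\sum_{\mathcal U_+}d_\zeta\Big(2\Re\int_0^1\bar U_{P_\zeta}dW_\zeta+\int_0^1|U_{P_\zeta}|^2dt\Big).\tag{2.7}$$
The same contour formula shows that $\mathbf E\sup_x|U_t|\le Cn^{-1/2}$, and that $\|(g-1)\Delta\|$ and $\langle Z,(g-1)\Delta\rangle$ are $O_p(n^{-1/2})$. So $\|g\tilde Z\|^2_\phi-\|\tilde Z\|^2_{\phi_0}$ equals the left side of (2.7) up to $o_p(1)$.

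By partial fractions, the space $\{b\phi/\theta:\deg b<q\}$ has the basis
$$e_{0j}=\frac{z^j\phi}{\alpha}\quad(0\le j<q_0),\qquad e_{\zeta j}=n^{j-m_\zeta+1/2}\frac{(1-\zeta z)^j\phi(z)}{\theta_\zeta(z)\phi(\bar\zeta)}\quad(0\le j<m_\zeta).$$
By (2.5), the $t$th coefficient of $e_{\zeta j}$ is $n^{-1/2}\{\zeta^tv_j(t/n)+o(1)+O(r_0^t)\}$. The $e_{0j}$ converge to $z^j\phi_0/\alpha_0$ and have geometrically decaying coefficients. The Gram matrix therefore tends to a block diagonal matrix, made of the $M(P_\zeta)$ and a nonsingular block free of $x$. Also, $\langle e_{\zeta j},g\tilde Z\rangle_\phi$ converges to $b_j$ jointly with (2.7), while $\langle e_{0j},g\tilde Z\rangle_\phi$ converges in probability to a variable free of $x$. This evaluates the minimum in (2.3).

For (2.4), the linear map $(b_0,(b_\zeta))\mapsto b$ defined by $b/\theta=b_0/\alpha+\sum b_\zeta/\theta_\zeta$ converges to a fixed invertible map. The normalization of the $e_{\zeta j}$ contributes the factor $\prod_jn^{2m_\zeta-2j-1}=n^{m_\zeta^2}$. We have proved the following.

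**Theorem 2.1.** *Let $\kappa=\sum_{\mathcal U}m_\zeta^2$. There are a constant $c_0>0$ and a random variable $\chi$, both free of $x$, such that in the topology of uniform convergence on compact sets*
$$Q_n(\vartheta_n(x))-\|Z\|^2-\chi\xrightarrow d u'\mathcal Iu-2u'\mathcal N+\sum_{\mathcal U_+}d_\zeta G_\zeta(P_\zeta),\tag{2.8}$$
$$n^{-\kappa}\det T_n(\vartheta_n(x))\to c_0\prod_{\mathcal U_+}(\det M(P_\zeta))^{d_\zeta}.\tag{2.9}$$
*If $p=q_0=0$, then $\chi=0$. Since $\|Z\|^2/n\to1$, it follows that*
$$\ell_n(\vartheta_n(x))-\ell_n(\vartheta^\circ)\xrightarrow du'\mathcal Iu-2u'\mathcal N+\sum_{\mathcal U_+}d_\zeta\{\Lambda_\zeta(P_\zeta)-\Lambda_\zeta(P_\zeta^\circ)\}.\tag{2.10}$$

## 3. Locating the global maximizer

Let $\rho_1(\theta)$ be the least distance such that one can select disjoint groups of roots of $\theta$, with $m_\zeta$ roots within that distance of each $\zeta\in\mathcal U$. Put
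$$\rho(\vartheta)=\rho_1(\theta)+|\vartheta-\vartheta_0|^2,$$
using the Euclidean norm of the coefficients. This function is bounded on $\Theta$. For each $L$ there is a compact set $\mathcal K$ with $\{n\rho\le L\}\subset\vartheta_n(\mathcal K)$ for all large $n$. We must exclude the region $n\rho>L$.

### 3.1. Moving the roots off the circle

Fix a small $\varepsilon>0$ and a level $0<\eta\le\sup\rho$. Let $r=1-\varepsilon\eta$ and $\theta_r(z)=\theta(rz)$. For $|a|\le1=|z|$,
$$|1-raz|^2-r|1-az|^2=(1-r)(1-r|a|^2)\ge0.$$
Comparison of spectral densities gives $Q_n(\phi,\theta)\ge r^qQ_n(\phi,\theta_r)$. Regularizing the spectral density is a familiar step in consistency proofs. Here the amount of regularization is tied to the level $\eta$.

Let $g_r=\phi\theta^\circ/(\phi_0\theta_r)$ and $\mathcal V=\{b/(\phi_0\theta_r):\deg b<2p+q\}$. This space contains $g_r\Delta$, $(g_r-1)/z$, the polynomials of degree less than $p$, and every $b\phi/\theta_r$ with $\deg b<q$. By (2.3),
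$$Q_n(\vartheta)\ge r^q\min_{v\in\mathcal V}\|g_rZ+v\|^2.\tag{3.1}$$

### 3.2. A uniform lower bound

Suppose $\rho(\vartheta)\le\eta$. List the roots of $\phi_0\theta_r$, padded with zeros, as $a_1,\dots,a_{2p+q}$. There is a contour $\Gamma$ in the unit disc, not depending on $\vartheta$, that encloses them and satisfies
$$1-|w|\ge\frac\eta{C_\varepsilon},\qquad|w-a_k|\ge\frac{1-|w|}{C_\varepsilon}\quad(w\in\Gamma),\qquad\int_\Gamma\frac{|dw|}{1-|w|^2}\le C_\varepsilon.\tag{3.2}$$
For $\eta$ below a small fixed constant, take $\Gamma_0$ together with the boundaries of the sets $\{|w|\le1-\varepsilon\eta/2,\ |w-\zeta|\le3\eta\}$. For larger $\eta$, take the circle of radius $1-\varepsilon\eta/2$.

The Takenaka–Malmquist functions
$$f_k(z)=\frac{\sqrt{1-|a_k|^2}}{1-a_kz}\prod_{j<k}\frac{z-\bar a_j}{1-a_jz}$$
form an orthonormal basis of $\mathcal V$ for $\|\cdot\|_2$. On $\Gamma$, (3.2) gives $|1-\bar a_kw|\le C_\varepsilon|w-a_k|$. Since also $|1-\bar aw|^2\ge(1-|a|^2)(1-|w|^2)$, we get $|w^{-1}f_k(1/w)|\le C_\varepsilon(1-|w|^2)^{-1/2}$. By (2.5), every $v\in\mathcal V$ with $\|v\|_2=1$ can thus be written as
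$$v=\int_\Gamma\mu_v(w)\,k_w\,\frac{|dw|}{1-|w|^2},\qquad|\mu_v|\le C_\varepsilon,\qquad k_w(z)=\frac{\sqrt{1-|w|^2}}{1-wz}.\tag{3.3}$$
Here $\|k_w\|_2=1$, and multiplication by $k_w$ has operator norm at most $C_\varepsilon\eta^{-1/2}$.

Representation (3.3) bounds a supremum over $\vartheta$ by an integral of variables that do not involve $\vartheta$. Let "off" denote the off-diagonal part of a quadratic form in $Z$. The bound $\mathbf E|\sum_{j\ne k}b_{jk}Z_jZ_k|^2\le2\sum|b_{jk}|^2$ needs only two moments. Taking suprema over $\rho(\vartheta)\le\eta$ and unit vectors $v,v'\in\mathcal V$, we obtain
$$\begin{aligned}\mathbf E\sup|\langle Z,zvZ\rangle|&\le C_\varepsilon\sqrt n,&\mathbf E\sup\big|\operatorname{off}\|zvZ\|^2\big|&\le C_\varepsilon\sqrt{n/\eta},\\ \mathbf E\sup|\langle v',Z\rangle|&\le C_\varepsilon,&\mathbf E\sup|\langle v',zvZ\rangle|&\le C_\varepsilon/\sqrt\eta.\end{aligned}$$
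Outside an event of probability $C_\varepsilon(n\eta)^{-1/2}$, these four suprema are at most $\varepsilon n\sqrt\eta$, $\varepsilon n$, $\sqrt{\varepsilon n\eta}$ and $\sqrt{\varepsilon n}$, respectively.

By (3.3), $\sum_{t\ge N/2-1}|v_t|^2\le C_\varepsilon e^{-n\eta/C_\varepsilon}$. We may assume that this is at most $1/2$, since otherwise the probability bound becomes trivial on enlarging $C_\varepsilon$. The event
$$\Omega_n=\Big\{\sum_{t<N/2}Z_t^2\ge n/3,\ \|Z\|^2\le2n\Big\}$$
has probability tending to one. On it, the diagonal part of $\|zvZ\|^2$ is at least $n/6$. The tail bound also shows that the projection of any $y\in\mathbb C^N$ on the truncation of $\mathcal V$ has squared norm at most $2\sup_{v'}|\langle v',y\rangle|^2$.

Write $g_r=1+\tau zv$ with $\tau=\|g_r-1\|_2$. The minimum in (3.1) is then at least
$$\|Z\|^2-2\tau\varepsilon n\sqrt\eta+n\tau^2(\tfrac16-\varepsilon)-4\varepsilon n\eta-4\varepsilon n\tau^2\ \ge\ \|Z\|^2+n\tau^2(\tfrac16-6\varepsilon)-5\varepsilon n\eta.$$
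So for small $\varepsilon$, on $\Omega_n$ and outside an event of probability $C_\varepsilon(n\eta)^{-1/2}$,
$$Q_n(\vartheta)\ge\|Z\|^2+\frac n{16}\|g_r-1\|_2^2-(2q+5)\varepsilon n\eta\qquad\text{whenever }\rho(\vartheta)\le\eta.\tag{3.4}$$
The constants and the exceptional event do not depend on $\theta^\circ$.

### 3.3. Separation and the determinant

We claim that, for some $c>0$ and all $\vartheta$ and $\vartheta^\circ=(\phi_0,\theta^\circ)$ in $\Theta$,
$$\rho(\vartheta^\circ)\le c\rho(\vartheta)\quad\Longrightarrow\quad\|g-1\|_2^2\ge c\rho(\vartheta).\tag{3.5}$$
Otherwise there is a sequence along which $\rho(\vartheta^\circ)$ and $\|g-1\|_2^2$ are both $o(\rho)$, where $\rho=\rho(\vartheta)$. The identity $\phi\theta^\circ-\phi_0\theta=(g-1)\phi_0\theta$ and (A) give $|\vartheta-\vartheta_0|^2=o(\rho)$. Thus $\rho\to0$ and $\rho_1(\theta)/\rho\to1$. Along a subsequence, the roots near some $\zeta$ are $\zeta(1+\rho\beta_k+o(\rho))$, with the $\beta_k$ not all zero. For $s>0$ and $z=\bar\zeta(1-\rho s)$ we then have $g(z)\to s^{m_\zeta}/\prod(s-\beta_k)$. But
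$$|g(z)-1|^2\le\|g-1\|_2^2/(1-|z|^2),\tag{3.6}$$
and the right side tends to zero. This contradiction proves (3.5).

If $\eta/2<\rho(\vartheta)\le\eta$ and $\varepsilon$ is small, then $\rho(\phi,\theta_r)\ge\eta/4$. As $\rho(\vartheta^\circ)=O(1/n)$, (3.5) gives $\|g_r-1\|_2^2\ge c\eta/4$ once $n\eta$ is large. This $c$ does not depend on $\varepsilon$, so we may fix $\varepsilon$ small enough to absorb the last term in (3.4). Summing over dyadic levels,
$$\liminf_n\mathbf P\{Q_n(\vartheta)\ge\|Z\|^2+cn\rho(\vartheta)\text{ whenever }n\rho(\vartheta)\ge L\}\ge1-CL^{-1/2}.\tag{3.7}$$

Next, $\det T_n$ is a product of one-step prediction variances. Each is at least 1 by Kolmogorov's formula. If $n\rho(\vartheta)\ge1$, put $n'=\lfloor1/\rho(\vartheta)\rfloor$. Then
$$\det T_n(\vartheta)\ge\det T_{n'}(\vartheta)\ge c\rho(\vartheta)^{-\kappa}.\tag{3.8}$$
For large $n'$ the last step is (2.9) at sample size $n'$, and for bounded $n'$ it is trivial. On the event in (3.7) we therefore have, uniformly over $n\rho(\vartheta)\ge L$,
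$$\ell_n(\vartheta)-\ell_n(\vartheta^\circ)\ge cn\rho(\vartheta)-\kappa\log(n\rho(\vartheta))-O_p(1).$$
The set $\{n\rho\le L\}$ is compact for large $n$, which gives the next result.

**Theorem 3.1.** *For every $C$,*
$$\lim_{L\to\infty}\liminf_n\mathbf P\Big\{\inf_{n\rho(\vartheta)\ge L}\ell_n(\vartheta)>\ell_n(\vartheta^\circ)+C\Big\}=1.$$
*In particular, a global MLE $\hat\vartheta_n$ exists with probability tending to one, and $n\rho(\hat\vartheta_n)=O_p(1)$.*

**Remark 3.2.** Apply Theorem 2.1 to (3.7) and (3.8) on the sets $L\le|P_\zeta|\le L'$, with the other coordinates fixed. Letting $L'$ and then $L$ tend to infinity gives
$$G(P)\ge c|P|\ \text{ for all large }|P|\text{ a.s.},\qquad\log\det M(P)\ge-C\log(2+|P|).\tag{3.9}$$
Hence $\Lambda$ attains its minimum.

## 4. The limit distribution of the MLE

It remains to show that the minimizer of $\Lambda$ is unique. Fix $\zeta$. By Girsanov's theorem, the law of $W^\circ=W+\int_0^\cdot U_{P_0}dt$ is equivalent to that of $W$. Replacing $(P^\circ,W)$ by $(P_0,W^\circ)$ replaces $U_P$ by $U_P-U_{P_0}$. This leaves $b$ unchanged and alters $\Lambda$ by a term free of $P$. Thus *the null events for $\Lambda-\Lambda(P_0)$ do not depend on $P^\circ$*, and in studying them we may take $P^\circ=P_0$.

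### 4.1. Spectral coordinates

Let $Jy(t)=\int_0^ty$ on $L^2[0,1]$, and let $\mathcal P$ be the polynomials of degree less than $m$. Let $\Pi$ be the projection on $H=\mathcal P^\perp$, and let $\xi=\Pi\dot W$ be white noise on $H$. Then $J\xi$ is $W$ minus a polynomial. Define
$$A=\prod_k(I-\beta_kJ),\qquad\Sigma=\Pi AA^*|_H,\qquad F(\lambda)=|P(i\lambda)|^2.$$
Since $\|(I-\beta J)^{-1}\|\le1+|\beta|$ for $\Re\beta\le0$, we have $\|\Sigma^{-1}\|\le(1+|P|)^{2m}$.

The map $P\mapsto F$ is a homeomorphism onto the convex set of nonnegative monic polynomials of degree $2m$. Let $\mathcal F$ be the space of real polynomials $f=\sum_{k=1}^{2m}f_k\lambda^{2m-k}$. In the real case both sets are restricted to even polynomials. On $H$ we have $J^{*j}=(-J)^j$ for $j\le m$. Hence $\Sigma=\Pi\prod(I-\beta_kJ)(I+\bar\beta_kJ)$, that is,
$$\Sigma=I+K,\qquad K=K_{F-\lambda^{2m}},\qquad K_f=\Pi\sum_kf_k(iJ)^k.\tag{4.1}$$
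So $\Sigma$ is affine in $F$, and each $K_f$ is a self-adjoint Hilbert–Schmidt operator on $H$. We shall use the following fact.

**(K)** If $f\ne0$, $Jy$ is continuous and $K_fy=0$, then $Jy$ lies in a finite dimensional space of smooth functions determined by $f$.

To see this, let $f_k$ be the first nonzero coefficient. Differentiating $k-1$ times gives $(f_k+f_{k+1}iJ+\cdots)Jy\in\mathcal P$. The operator in parentheses has an inverse that preserves smoothness.

Write $I_2(S)$ for the centered quadratic form of white noise with operator $S$, and $\det_2$ for the Carleman determinant [20, Chapter 9]. Let $\Pi_P$ be the projection on $V_P=A^{-1}\mathcal P$. The operator $A^{*-1}(I-\Pi_P)A^{-1}$ is the Schur complement of $(AA^*)^{-1}$ with respect to $\mathcal P$. It is therefore zero on $\mathcal P$ and equals $\Sigma^{-1}$ on $H$. Since $U_P=(A^{-1}-I)\dot W$, (2.2) gives
$$\Lambda(P)-\Lambda(P_0)=I_2(\Sigma^{-1}-I)+\mathcal D(P),\tag{4.2}$$
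where
$$\mathcal D(P)=\|A^{-1}-I\|_{\rm HS}^2-\|\Pi_PA^{-1}\|^2_{\rm HS}+m-\mathcal E(P),\qquad\mathcal E(P)=\log\frac{\det M(P_0)}{\det M(P)}.$$
Apply Schur's determinant formula to finite dimensional compressions containing $\mathcal P$, and pass to the limit. This yields
$$\log{\det}_2(AA^*)^{-1}=-\mathcal E(P)+\log{\det}_2\Sigma^{-1}+m-\|\Pi_PA^{-1}\|^2_{\rm HS}.$$
The left side equals $-\|A^{-1}-I\|^2_{\rm HS}$, by the product rule for $\det_2$ and because $A^{-1}-I$ is a Volterra operator. Hence $\mathcal D=-\log\det_2\Sigma^{-1}$. Using $\Sigma^{-1}=I-K+K\Sigma^{-1}K$, we arrive at
$$\Lambda(P)-\Lambda(P_0)=-I_2(K)+\langle K\xi,\Sigma^{-1}K\xi\rangle+\log{\det}_2\Sigma.\tag{4.3}$$
The right side is smooth in $F$ on an open neighborhood of the parameter set.

### 4.2. Uniqueness

We use a standard device for Gaussian processes; compare Kim and Pollard [14]. Let $e$ belong to a countable orthonormal basis of $H$ over the reals. Replacing $\xi$ by $\xi+ye$, $y\in\mathbb R$, adds
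$$-2y\,\Re\langle e,\Sigma^{-1}K\xi\rangle-y^2\langle e,\Sigma^{-1}Ke\rangle$$
to (4.3). The minimum of (4.3) over $|P|\le L$ is thus a locally Lipschitz function of the $e$-coordinate of $\xi$. That coordinate has a density and is independent of the others, so the minimum is a.s. differentiable at $y=0$. When it is, all minimizers have the same value of $\Re\langle e,\Sigma^{-1}K\xi\rangle$.

Taking all $e$ and all integers $L$, we see that a.s. any two global minimizers $F,F'$ have the same vector $y_0=\Sigma^{-1}K\xi\in H$. Both then satisfy $K(\xi-y_0)=y_0$, so $K_{F-F'}(\xi-y_0)=0$. If $F\ne F'$, (K) would make the Brownian path absolutely continuous. So the minimizer is unique.

Theorems 2.1 and 3.1 and the continuous mapping theorem for minimizers now give our main result.

**Theorem 4.1.** *Assume (A), and let the noise be i.i.d. with mean zero and finite positive variance. Let the data follow (1.2), or a local alternative $\vartheta_n(0,(P^\circ_\zeta))$. Let $\hat\vartheta_n$ be any global maximizer of the Gaussian likelihood over $\Theta$. With probability tending to one it has the form $\vartheta_n(\hat u_n,(\hat P_{\zeta,n}))$, where $\hat P_{\zeta,n}$ is formed from the $m_\zeta$ roots nearest to $\zeta$, and*
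$$\big(\hat u_n,(\hat P_{\zeta,n})_{\zeta\in\mathcal U_+}\big)\xrightarrow d\big(\mathcal I^{-1}\mathcal N,(\hat P_\zeta)_{\zeta\in\mathcal U_+}\big)$$
*jointly with (2.10). Here $\hat P_\zeta$ is the a.s. unique minimizer of $\Lambda_\zeta$ over $\mathcal H_\zeta$. The components of the limit are independent.*

**Remark 4.2.** Under (1.2), the law of $\hat P_\zeta$ depends only on $m_\zeta$ and on whether $\zeta$ is real. For a simple real root, $K$ has eigenvalues $\beta^2/(\pi k)^2$, and (4.3) is the negative of the limit process of Davis and Dunsmuir [10].

## 5. The pile-up effect

Let $\nu_{\zeta,n}$ and $\nu_\zeta$ count the roots of $\hat P_{\zeta,n}$ and $\hat P_\zeta$ on the imaginary axis. Thus $\nu_{\zeta,n}$ is the number of estimated roots near $\zeta$ that lie exactly on the unit circle. This count is not a continuous function of the polynomial, so its convergence needs a separate proof.

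### 5.1. Convergence of the number of unit roots

Move a root $\beta$ of $P$ horizontally, together with its conjugate if it is nonreal and we are in the real case. Let $\partial_\beta\Lambda$ be the derivative of $\Lambda$ with respect to $\delta=(\Re\beta)^2$. It equals $\Lambda'_F(f)$, the derivative in $F$ in the direction $f=F/|i\lambda-\beta|^2$, with the corresponding term for $\bar\beta$ added when both roots move. We first show that a.s.
$$\text{every root }\beta\text{ of }\hat P\text{ on the imaginary axis is simple, and }\partial_\beta\Lambda(\hat P)>0.\tag{5.1}$$

Take $P^\circ=P_0$. Let $\lambda_j$ be the distinct real zeros of $\hat F$, keeping only the nonnegative ones in the real case. If $f\in\mathcal F$ is positive at every $\lambda_j$, then $\hat F+\epsilon f\ge0$ for small $\epsilon>0$. By Farkas' lemma,
$$\Lambda'_{\hat F}(f)=\sum_j\mu_jf(\lambda_j)\quad(f\in\mathcal F),\qquad\mu_j\ge0.\tag{5.2}$$
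It suffices to prove that the roots $i\lambda_j$ are simple and that all $\mu_j>0$.

By (4.2), $\Lambda'_F(f)$ is $-I_2(\Sigma^{-1}K_f\Sigma^{-1})$ plus a constant. The characteristic function of the random vector $\Lambda_F'$ at $f$ has modulus at most $\prod_k(1+\tau_k^2)^{-1/4}$, where the $\tau_k$ are the singular values of that operator. By (K), its rank is infinite for $f\ne0$. Compactness then gives $\tau_k\ge c_k|f|$ with $c_k>0$, locally uniformly in $F$. So $\Lambda'_F$ has a density that is bounded locally uniformly in $F$.

Fix the multiplicities of the roots on the axis and the set of nonzero $\mu_j$. Parameterize the candidates in (5.2) by the locations $\lambda_j$, the nonzero $\mu_j$ and the coefficients of the remaining factor of $P$. Compare the number of real parameters with $\dim\mathcal F$:

- A root of multiplicity $k$ in the complex case, or a conjugate pair of multiplicity $k$ in the real case, removes $2k$ parameters. It adds one location and at most one multiplier.
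- A root at zero of multiplicity $k$ in the real case removes $k$ parameters and adds at most one multiplier.

So a multiple root or a vanishing multiplier leaves $D<\dim\mathcal F$ parameters.

Now use Bulinskaya's covering argument (see [3]). Cover a compact set of these parameters by $O(\epsilon^{-D})$ balls of radius $\epsilon$. On the event that $\Lambda'$ has Lipschitz constant at most $L$ there, a solution of (5.2) forces (5.2) to hold within $O(\epsilon)$ at some center. This has probability $O(\epsilon^{\dim\mathcal F-D})\to0$. Countably many compact sets and values of $L$ suffice, and (5.1) follows.

To transfer (5.1) to finite $n$, we need a bound on second derivatives. Move one real root, or one conjugate pair, $a=e^{-b/n}e^{\pm i\lambda_0}$ radially. With $\delta=2n^2\{\cosh(b/n)-1\}\in[0,1]$,
$$|1-ae^{-i\lambda}|^2=e^{-b/n}\{2-2\cos(\lambda\mp\lambda_0)+\delta/n^2\}.$$
Up to a scalar factor $1+O(1/n)$, which does not affect $\ell_n$, the covariance matrix is therefore $T^{1/2}(I+E_\delta)T^{1/2}$. Here $T$ is its value at $\delta=0$, and $E_\delta=\delta E^{(1)}+\delta^2E^{(2)}$ with both $E^{(j)}$ nonnegative definite.

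Put $y=T^{-1/2}X$. Comparing $\delta=0$ with $\delta=1$ in Theorem 2.1 gives
$$\det(I+E_1)=O(1),\qquad y'E_1(I+E_1)^{-1}y=O_p(1).$$
Hence $\operatorname{tr}E^{(j)}$, $y'E^{(j)}y$ and $\|E^{(j)}y\|$ are all $O_p(1)$. It follows that $\log\det(I+E_\delta)$ and
$$y'(I+E_\delta)^{-1}y=\|y\|^2-y'E_\delta y+(E_\delta y)'(I+E_\delta)^{-1}E_\delta y$$
have first and second derivatives that are $O_p(1)$. So $\partial^2\ell_n/\partial\delta^2=O_p(1)$, uniformly in $\delta\in[0,1]$ and on compact sets of local parameters.

By Skorokhod's representation along subsequences, we may assume that (2.10), the estimators and these bounds converge a.s. Roots of $\hat P$ off the axis are approximated by roots off the axis. By (5.1), a root $\beta$ on the axis is approximated by exactly one root $\beta_n$. Let $\psi_n(\delta)$ be the centered criterion obtained by moving $\beta_n$. The $\psi_n$ converge uniformly and have bounded second derivatives, so their first derivatives converge uniformly. By (5.1), $\psi_n'>0$ on a fixed neighborhood of zero for large $n$. Since $\beta_n$ is optimal and $\Re\beta_n\to0$, we must have $\Re\beta_n=0$ eventually. Hence $(\nu_{\zeta,n})\xrightarrow d(\nu_\zeta)$.

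### 5.2. Absence of pile-up has positive probability

We need a bound on $\det M$. Let $\mathbf t$ have density proportional to $\prod_{j<k}(t_j-t_k)^2$ on $[0,1]^m$. Let $D_1,\dots,D_m\in[0,1]$ be the diagonal entries of a Haar unitary conjugate of $\operatorname{diag}(\mathbf t)$. The Harish-Chandra–Itzykson–Zuber formula [13] states that
$$\mathbf E\big(e^{\sum\beta_jD_j}\mid\mathbf t\big)=c_m\det(e^{\beta_jt_k})\Big/\prod_{j<k}(\beta_j-\beta_k)(t_j-t_k).$$
Also $m!\det M=\int|\det v_j(t_k)|^2d\mathbf t$, and $\det v_j(t_k)=\pm\det(e^{\beta_jt_k})/\prod_{j<k}(\beta_j-\beta_k)$. Therefore
$$e^{-\mathcal E(P)}=\mathbf E\big|\mathbf E\big(e^{\sum\beta_jD_j}\mid\mathbf t\big)\big|^2\le1.\tag{5.3}$$

Consider the model with $p=q_0=0$, $\mathcal U=\{\zeta,\bar\zeta\}$ and $P^\circ=(s+b)^m$, $b>0$. For $R=2^jb$, $j\ge2$, consider those $P$ that have a root on the axis and satisfy $R/4\le\max(b,|P|)\le R/2$. Use (3.4) with $\eta=R/n$. By (3.6), for each $s>0$,
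$$\frac nR\|g_r-1\|_2^2\ge2s\,\Big|\frac{P^\circ(Rs)}{P(R(s+\varepsilon))}-1\Big|^2-o(1).$$
After the roots are divided by $R$, the pairs $(P^\circ,P)$ lie in a fixed compact set on which $P\ne P^\circ$. So, for small $\varepsilon$, the maximum of the right side over a suitable finite set of $s$ is eventually at least a positive constant free of $b$, $R$ and $\varepsilon$.

Fix $\varepsilon$ small, let $n\to\infty$ in (3.4), and sum over $j$. With probability at least $1-Cb^{-1/2}$, every $P$ with a root on the axis satisfies
$$\Lambda(P)\ge c\max(b,|P|)-C\log(2+|P|).$$
On the other hand, $G(P^\circ)\le0$, so $\Lambda(P^\circ)\le\log\det M(P_0)$ by (5.3). Hence $\mathbf P(\nu=0)>0$ for large $b$. By the equivalence in Section 4, the same holds for every $P^\circ$.

### 5.3. Complete pile-up has positive probability

Take $P^\circ=P_0$. We construct a path for which all $m$ roots pile up, and then show that this persists on an event of positive probability.

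Let $\omega$ be the pair consisting of the path $J\xi$ and its area. Let $\gamma\in\mathcal P$ be the polynomial component of $\dot W$, which is independent of $\omega$. By (4.3),
$$\tilde G(P;\omega):=G(P)+\|\gamma\|^2=\Lambda(P)-\Lambda(P_0)+\mathcal E(P)$$
depends only on $(P,\omega)$. It is continuous, and it is unchanged when the path changes sign.

Cut $[0,1]$ into $k$ equal blocks and rescale each to $[0,1]$. This gives independent copies $(\omega_j,\gamma_j)$, of which $(\omega,\gamma)$ is a continuous function. Observe that
$$G(P)=\min_{v\in V_P}\Big\{2\Re\int_0^1\overline{(U_P+v)}\,dW+\int_0^1|U_P+v|^2dt\Big\}.$$
On each block, the contribution of the earlier blocks to $U_P$ lies in $V_P$. Allowing a different $v$ on each block gives
$$G(P)\ge\sum_{j=1}^k\{\tilde G(P_{/k};\omega_j)-\|\gamma_j\|^2\},\tag{5.4}$$
where $P_{/k}$ has the roots of $P$ divided by $k$. By continuity, (5.4) holds throughout the support of the blocks.

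*Step 1: choosing the blocks.* Let $\Omega^L$ be the event that $\tilde G(P)\ge c_1|P|$ for all $|P|\ge L$. By (3.9), $\mathbf P(\Omega^L)\to1$ for a small fixed $c_1>0$. Draw an i.i.d. sample from the law of $\omega$ given $\Omega^L$, adjoin the complex conjugates, and let $\bar G$ be the average of $\tilde G$ over this list. We claim that for large $L$, and then for a large sample,
$$\bar G(P)\ge c\min(|P|^2,|P|)\qquad\text{for all }P.\tag{5.5}$$

First consider small $|P|$. Write the middle term of (5.3) as a second moment minus an expected conditional variance. Given $\mathbf t$, the $D_j$ are exchangeable with constant sum, and they are nonconstant if $m\ge2$. Hence
$$\mathcal E(P)\ge c\sum_j|\Re\beta_j|+c\sum_{j<k}|\beta_j-\beta_k|^2-C|P|^3.$$
Put $f=F-\lambda^{2m}$. Then $f_1=-2\sum\Im\beta_j$, the other coefficients are $O(|P|^2)$, and $\mathcal D\ge c|f|^2$ near zero. Thus $\mathcal D+\mathcal E\ge c|P|^2$ on some fixed set $|P|\le\epsilon_0$.

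As the sample size and then $L$ grow, $\bar G-\mathcal E$ tends to $\mathcal D$ in $C^2$ near $f=0$, by (4.3) and the law of large numbers. Its derivative in $f_1$ at zero vanishes by conjugation symmetry. So its difference from $\mathcal D$ is $o(1)|P|^2$, which proves (5.5) for $|P|\le\epsilon_0$.

Next, $\mathcal D=\sum(y_j-1-\log y_j)$, where the $y_j$ are the eigenvalues of $\Sigma^{-1}$. This sum increases along rays from $f=0$, so $\mathcal D\ge c$ for $|P|\ge\epsilon_0$. On that set $\mathbf E\tilde G=\mathcal D+\mathcal E\ge\mathcal D$, and
$$\operatorname{var}\tilde G\le2\sum(y_j-1)^2\le C(\mathcal D+\mathcal D^2)\le C(\mathbf E\tilde G)^2.$$
By Cauchy–Schwarz, $\mathbf E(\tilde G\mid\Omega^L)\ge c$ there when $L$ is large. The uniform law of large numbers gives (5.5) for $\epsilon_0\le|P|\le L$. For $|P|\ge L$ it holds by the definition of $\Omega^L$.

Fix such a list. Its members and their negatives may be taken to lie in the support of the conditional law.

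*Step 2: assembling a path.* Append to the list its negative, and perform this doubling $l=2m(6m+3)$ times in all, as in the Prouhet–Thue–Morse construction. Repeat the resulting list periodically to fill $k$ blocks, and take every $\gamma_j=0$. Each doubling creates one more vanishing moment. So on each period the derivative of the path annihilates polynomials of degree less than $m+l$. Consequently $\gamma=0$ and, as $k\to\infty$,
$$J^j\xi\in H,\qquad\|J^j\xi\|=O(k^{1/2-j})\qquad(1\le j\le l).\tag{5.6}$$
By (3.9), (5.4) and (5.5), $\Lambda(P)\ge c\min(|P|^2/k,|P|)-C\log(2+|P|)$. For large $k$ this gives
$$\Lambda(P)>\Lambda(P_0)\qquad(|P|\ge k^{2/3}).\tag{5.7}$$

*Step 3: the remaining region.* Let $|P|\le k^{2/3}$, let $\beta=\beta_1$ be any root, and put $B=J\prod_{j\ge2}(I-\beta_jJ)$. For $f=F/|i\lambda-\beta|^2$ we have $K_f=\Pi BB^*$, after complexifying $H$ if necessary. By (4.3), $\partial_\beta\Lambda$ is a sum of one or two terms of the form
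$$\operatorname{tr}(\Sigma^{-1}K_f)-\|B^*(\xi-\Sigma^{-1}K\xi)\|^2.\tag{5.8}$$

The singular values of $J^*$ are $1/\{\pi(j-\frac12)\}$. Consider the $y\in H$ for which $\prod_{j\ge2}(I-\bar\beta_jJ^*)y$ lies in the span of the first $\lfloor k^{2/3}\rfloor$ right singular vectors. They form a space of dimension at least $\lfloor k^{2/3}\rfloor-m$, on which $\|A^*y\|\le(\pi+1)k^{2/3}\|B^*y\|$. By the minimax principle, the trace in (5.8) is at least $ck^{-2/3}$.

For the second term, put $j_0=6m+3$ and write
$$\xi-\Sigma^{-1}K\xi=\sum_{j<j_0}(-K)^j\xi+\Sigma^{-1}(-K)^{j_0}\xi.$$
By (5.6), the projections in these powers of $K$ may be omitted. Moreover, $B^*$ acts on them as $-J\prod_{j\ge2}(I+\bar\beta_jJ)$. The coefficient of $J^j$ in $K$ is $O(k^{2j/3})$. Hence $\|B^*K^j\xi\|=O(k^{-1/2})$ for $j<j_0$, and $\|K^{j_0}\xi\|=O(k^{1/2-j_0/3})$. Since $\|B^*\Sigma^{-1}\|=O(k^{2m})$, the second term in (5.8) is $O(k^{-1})$. For large $k$, (5.8) is therefore positive for every $|P|\le k^{2/3}$ and every root of $P$.

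*Step 4: perturbing the path.* Fix a large $k$. With positive probability, every random block belongs to $\Omega^L$ and is as close as we please to the prescribed block, and every $\gamma_j$ is as small as we please. By continuity and compactness, (5.8) then stays positive on $|P|\le k^{2/3}$, and (5.7) persists for $|P|\le Lk$. For $|P|\ge Lk$, (5.4) gives $G(P)\ge c_1|P|-1$, so (5.7) holds there too.

On this event $|\hat P|<k^{2/3}$. Any root of $\hat P$ off the axis could be moved toward the axis so as to decrease $\Lambda$. Hence $\nu=m$. This completes the proof of the following theorem.

**Theorem 5.1.** *Under the conditions of Theorem 4.1,*
$$(\nu_{\zeta,n})_{\zeta\in\mathcal U_+}\xrightarrow d(\nu_\zeta)_{\zeta\in\mathcal U_+}.$$
*The $\nu_\zeta$ are independent, with $\mathbf P(\nu_\zeta=0)>0$ and $\mathbf P(\nu_\zeta=m_\zeta)>0$. In particular,*
$$\mathbf P(\hat\theta_n\text{ has a root on the unit circle})\to1-\prod_{\zeta\in\mathcal U_+}\mathbf P(\nu_\zeta=0)\in(0,1).$$
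*With probability tending to one, all unit roots of $\hat\theta_n$ are simple.*

**Remark 5.2.** We have not evaluated these probabilities numerically. Nor do we show that each intermediate value $0<\nu_\zeta<m_\zeta$ has positive probability.

## 6. The MA(2) model revisited

Let $X_t=Z_t+c_1Z_{t-1}+c_2Z_{t-2}$. We take the three cases of [11] in turn, always with the global MLE.

### 6.1. Case 1: one real unit root

Let the roots be 1 and $a$, with $|a|<1$, and let $\hat a_1,\hat a_2$ be their estimates. Then $n(\hat a_1-1)$ and $\sqrt n(\hat a_2-a)$ are asymptotically independent. The first has the MA(1) limit law, and the second tends to $\mathrm N(0,1-a^2)$. This proves the conjecture in Remark 3.2 of [11]. The pile-up probability converges to its MA(1) limit.

### 6.2. Case 2: complex unit roots

Let $c_2=1$ and $c_1=-2\cos\lambda_0$, with $0<\lambda_0<\pi$. Let $\hat P(s)=s-\hat\beta$ be the minimizer of (2.2) in the complex case with $m=1$. Then
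$$n(\hat c_1-c_1,\ \hat c_2-1)\xrightarrow d\big(-2\Re(e^{i\lambda_0}\hat\beta),\ 2\Re\hat\beta\big).$$
Moreover $\mathbf P(\hat c_2=1)\to\mathbf P(\Re\hat\beta=0)\in(0,1)$, and this limit does not depend on $\lambda_0$.

### 6.3. Case 3: a double unit root

Let $(c_1,c_2)=(-2,1)$, and let $\hat\beta_1,\hat\beta_2$ be the roots of $\hat P$ in the real case with $m=2$. Then
$$\big(n(\hat c_2-1),\ n^2(1+\hat c_1+\hat c_2)\big)\xrightarrow d(\hat\beta_1+\hat\beta_2,\ \hat\beta_1\hat\beta_2).$$
The values $\nu=0,1,2$ correspond to the interior of the invertibility triangle, the edge $1+c_1+c_2=0$ and the edge $c_2=1$. The first and the last have positive probability, so
$$\lim_n\mathbf P(1+\hat c_1+\hat c_2=0)=\mathbf P(\nu=1)<1.$$
This disproves the suggestion in Sections 3.2.2 and 5 of [11] that the limit is 1. The heuristic there discards terms of order $n^{-2}$, which is exactly the order of the distance to that edge. For the same reason, a simulation that detects the edge with a fixed numerical tolerance would report a frequency tending to one.

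## 7. Testing for unit roots

Let $H_0$ be the hypothesis that $\theta$ is divisible by $\prod_{\mathcal U}(1-\zeta z)^{m_\zeta}$, and let $\mathrm{GLR}_n=\inf_{H_0}\ell_n-\inf_\Theta\ell_n$ be the generalized likelihood ratio statistic. Since $\ell_n(\vartheta_0)-\ell_n(\vartheta^\circ)=O_p(1)$, Theorem 3.1 confines both minimizations to the local region. There $H_0$ says that $P_\zeta=P_0$ for every $\zeta$. The terms in $u$ in (2.10) cancel, and under the conditions of Theorem 4.1,
$$\mathrm{GLR}_n\xrightarrow d\sum_{\zeta\in\mathcal U_+}d_\zeta\{\Lambda_\zeta(P_0)-\Lambda_\zeta(\hat P_\zeta)\}.$$
Under (1.2), this limit depends only on the multiplicities of the real and of the complex unit roots. Other choices of $P^\circ_\zeta$ give the law under local alternatives. This extends the tests of [8] and [11] to every configuration of unit roots.
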